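\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newenvironment{pf}[1][Proof]{\begin{trivlist}\item[]\textbf{#1.}}{\hspace*{\fill}$\square$\end{trivlist}}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fs}{\mathbf{s}}
\newcommand{\fp}{\mathbf{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\hgt}{\mathrm{ht}}

\begin{document}

\title{Almost sure convergence of restricted exchangeable\\ and other consistent hierarchies to continuum random trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
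\maketitle

\begin{abstract}
Chen and Winkel proved that a class of restricted exchangeable Markov branching trees converge in probability to self-similar continuum random trees. We show that the convergence is almost sure, in the Gromov-Hausdorff-Prokhorov sense, and that it needs neither their log-moment condition nor their eventual constancy condition. Regular variation of the splitting rates suffices, and it is also necessary. For trees with no exchangeability at all, we determine exactly when the distributional limit of Pitman, Rizzolo and Winkel is a limit in probability, and we give a criterion for almost sure convergence. As an application we prove the conjecture of Pitman and Winkel on $(\alpha,\theta)$-trees.

\emph{AMS 2020 subject classifications: 60F15, 60G09, 60J80.\newline
Keywords: Restricted exchangeability, hierarchy, regenerative tree growth, fragmentation, continuum random tree, almost sure convergence}
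\end{abstract}

\section{Introduction}

This paper studies Markov branching trees that grow one leaf at a time, and asks when the rescaled trees converge along the growth, rather than just in distribution.

\subsection{Motivating example: $(\alpha,\theta)$-trees as consistent hierarchies}\label{intro1}

Let $0<\alpha<1$ and $\theta\ge0$. Pitman and Winkel \cite{PW} grow rooted binary trees $T_n$ with leaves labelled by $[n]=\{1,\ldots,n\}$ by the following rule. Let $n\ge2$, and suppose that the two subtrees above the first branch point of $T_n$ have $k$ and $n-k$ leaves, the former containing the least label. Then leaf $n+1$ is
\begin{itemize}
\item attached to a new vertex in the root edge, with weight $\alpha$;
\item sent into the first subtree, with weight $k-1+\theta$;
\item sent into the second subtree, with weight $n-k-\alpha$.
\end{itemize}
The rule is repeated inside the selected subtree until an edge is reached. They conjectured that $T_n/n^\alpha$ converges almost surely in the Gromov-Hausdorff sense \cite[Conjecture 1]{PW}.

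This model belongs to a general framework developed in \cite{CW,PRW}. Let $\cP$ be the set of partitions $\Gamma=(\Gamma_k,k\ge1)$ of $\bN$, with blocks listed by least element, and let $\Gamma|_n$ be the restriction of $\Gamma$ to $[n]$. A \emph{dislocation measure} is a non-zero measure $\kappa$ on $\cP$ with $\kappa(\Gamma_1=\bN)=0$ and finite \emph{splitting rates}
$$\lambda_n=\kappa([n]\not\subseteq\Gamma_1),\qquad n\ge0.$$
Let $n_0=\min\{n\colon\lambda_n>0\}\ge2$. We split $[n]$ according to the law of $\Gamma|_n$ under $\kappa(\,\cdot\,|\,[n]\not\subseteq\Gamma_1)$ if $n\ge n_0$, and into singletons if $2\le n<n_0$. The resulting blocks are split independently by the same rule, each block $B$ being identified with $[\#B]$ in increasing order. The sets that appear, together with $\varnothing$, form a \emph{hierarchy} $T_n$. This is a tree whose root $\varnothing$ is joined to $[n]$ and whose leaves are $\{1\},\ldots,\{n\}$. These trees have a unique joint law that is \emph{consistent}, meaning that $T_n=\{B\cap[n]\colon B\in T_{n+1}\}$ for all $n$, and we always use this joint law.

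We write $T_n/a$ for the rooted $\bR$-tree with edges of length $1/a$, equipped with the uniform probability measure on its leaves. Convergence of trees refers to the rooted Gromov-Hausdorff-Prokhorov (GHP) distance $\rd_{\rm GHP}$ of \cite{HM12}, which ignores labels.

\subsection{Restricted exchangeable hierarchies and almost sure scaling limits}

Let $S_1^\downarrow$ be the set of decreasing sequences $\fs=(s_i,i\ge1)$ in $[0,1]$ with sum 1. Kingman's paintbox $\kappa_\fs$ is the law of the partition of $\bN$ by independent colours of law $\fs$. Let $\cP^j=\{\Gamma\colon\min\Gamma_2=j+1\}$. The \emph{restricted exchangeable} (RE) dislocation measures in the limit theory of Chen and Winkel \cite{CW} are
\begin{equation}\label{RE}
\kappa=\sum_{j\ge1}\int\kappa_\fs(\,\cdot\cap\cP^j)\,\nu_j(d\fs),\qquad\mbox{with}\quad\nu(d\fs):=\sum_{j\ge1}\Big(\sum_{i\ge1}s_i^j(1-s_i)\Big)\nu_j(d\fs),
\end{equation}
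where the $\nu_j$ are measures on $S_1^\downarrow\setminus\{(1,0,\ldots)\}$ such that $0<\int(1-s_1)\nu(d\fs)<\infty$. The exchangeable case is $\nu_j=\nu$ for all $j$. We denote by $\cT_{(\alpha,\nu)}$ the self-similar continuum random tree (CRT) of Haas and Miermont \cite{HM04}, in which a fragment of mass $x$ splits into masses $x\fs$ at rate $x^{-\alpha}\nu(d\fs)$.

Extending the exchangeable case of Haas, Miermont, Pitman and Winkel \cite{HMPW}, Chen and Winkel \cite[Theorem 7]{CW} proved that $T_n/(\Gamma(1-\alpha)n^\alpha\ell(n))\to\cT_{(\alpha,\nu)}$ in probability, in the Gromov-Hausdorff sense, under three conditions:
\begin{enumerate}
\item[(a)] $\nu(s_1\le1-\epsilon)=\epsilon^{-\alpha}\ell(1/\epsilon)$, with $\alpha\in(0,1)$ and $\ell$ slowly varying;
\item[(b)] $\int\sum_{i\ge2}s_i|\log s_i|^\varrho\,\nu(d\fs)<\infty$ for some $\varrho>0$;
\item[(c)] $\nu_j=\nu_m$ for some $m$ and all $j\ge m$.
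\end{enumerate}
Later work has gone in two directions. Haas and Miermont \cite{HM12}, and Pitman, Rizzolo and Winkel \cite{PRW}, removed (b) and (c) and added the mass measure, but their general theorems give convergence in distribution. Almost sure convergence was obtained for particular models with an urn structure: by Curien and Haas \cite{CH} for Marchal's stable trees, and by S\'enizergues \cite{Sen} for a family of growth models including Ford's trees and the alpha-gamma trees of \cite{CFW}. We know of no almost sure result for general dislocation measures, even exchangeable ones. Our main result provides one, together with a converse.

\begin{thm}\label{thm1} Let $\kappa$ be a RE dislocation measure of the form {\rm(\ref{RE})} with $\lambda_n=o(n)$.
\begin{enumerate}
\item[\rm(i)] If $(\lambda_n)$ is regularly varying with index $\alpha>0$, then there is a CRT $\cT$, distributed as $\cT_{(\alpha,\nu)}$, such that
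$$\rd_{\rm GHP}(T_n/\lambda_n,\cT)\longrightarrow0\qquad\mbox{almost surely and in $L^p$ for all $p<\infty$.}$$
\item[\rm(ii)] Conversely, suppose that $a_n\to\infty$ and that $T_n/a_n$ converges in distribution to a compact tree whose measure is not almost surely a point mass. Then $(\lambda_n)$ is regularly varying with some index $\alpha\in(0,1]$, and $\lambda_n/a_n$ has a limit in $(0,\infty)$.
\end{enumerate}
\end{thm}
Thus, in this class, every non-degenerate scaling limit is an almost sure limit. The assumption $\lambda_n=o(n)$ is automatic in (i) when $\alpha<1$, and it always holds under (c). Conditions (a) and (c) give $\lambda_n\sim\Gamma(1-\alpha)n^\alpha\ell(n)$, see Remark \ref{remCW}, so Theorem \ref{thm1} contains the theorem of Chen and Winkel.

\subsection{Hierarchies without exchangeability}

For $B\subseteq\bN$ let $|B|_n=\#(B\cap[n])/n$, and let $|B|=\lim_n|B|_n$ when this frequency exists. The proportions of labels outside the largest block and outside the first block of $\Gamma$ are
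$$f_n(\Gamma)=1-\max_k|\Gamma_k|_n,\quad f(\Gamma)=1-\max_k|\Gamma_k|,\qquad h_n(\Gamma)=1-|\Gamma_1|_n,\quad h(\Gamma)=1-|\Gamma_1|.$$
Consider the following conditions on a general dislocation measure:
\begin{enumerate}
\item[(F)] for $\kappa$-a.e.\ $\Gamma$ the frequencies $|\Gamma_k|$ exist and sum to 1, and $0<\int f\,d\kappa<\infty$;
\item[(D)] $\int f_n\,d\kappa\to\int f\,d\kappa$;
\item[(P)] $\int h_n\,d\kappa\to\int h\,d\kappa<\infty$.
\end{enumerate}
Under (F), let $\nu$ be the image of $\kappa(\,\cdot\cap\{f>0\})$ under the map to ranked frequencies. This agrees with (\ref{RE}). Pitman, Rizzolo and Winkel \cite{PRW} showed that (F), (D) and regular variation of $(\lambda_n)$ give convergence in distribution. They also introduced the stronger condition (P), in order to study the path from the root to leaf 1. It turns out that (P) characterises convergence in probability of the whole tree.

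Let $\rd_n(i,j)$ be the graph distance in $T_n$ between the leaves $i$ and $j$, where the index 0 stands for the root.

\begin{thm}\label{thm2} Let $\kappa$ satisfy {\rm(F)} and {\rm(D)}, and let $(\lambda_n)$ be regularly varying with index $\alpha>0$.
\begin{enumerate}
\item[\rm(i)] The trees $T_n/\lambda_n$ converge in probability if and only if {\rm(P)} holds.
\item[\rm(ii)] Under {\rm(P)}, there are a CRT $(\cT,\rd,\rho,\mu)$ distributed as $\cT_{(\alpha,\nu)}$ and points $\Sigma_0=\rho$ and $\Sigma_i\in\cT$, $i\ge1$, such that, in $L^p$ for all $p<\infty$,
\begin{equation}\label{conv}
\rd_{\rm GHP}(T_n/\lambda_n,\cT)\to0\qquad\mbox{and}\qquad D_n:=\max_{0\le i,j\le n}\left|\frac{\rd_n(i,j)}{\lambda_n}-\rd(\Sigma_i,\Sigma_j)\right|\to0.
\end{equation}
If also $\lambda_2>0$ and $\kappa$-a.e.\ all non-empty blocks have positive frequency, then the subtree spanned by $\rho,\Sigma_1,\ldots,\Sigma_k$ has shape $T_k$, for every $k\ge1$.
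\item[\rm(iii)] Both limits in {\rm(\ref{conv})} hold almost surely if, in addition to {\rm(P)},
\begin{enumerate}
\item[\rm(S1)] $\int h_n\,d\cN\to\int h\,d\cN$ a.s., for a Poisson random measure $\cN$ with intensity $\kappa$;
\item[\rm(S2)] $\int\sum_{k\ge2}\sup_n|\Gamma_k|_n^p\,\kappa(d\Gamma)<\infty$ for some $p\ge1$.
\end{enumerate}
\end{enumerate}
\end{thm}
By dominated convergence, $\int\sup_nh_n\,d\kappa<\infty$ implies both (P) and (S1). The last statement of (ii) embeds the hierarchy in its limit. Embeddings were previously constructed for RE models in \cite[Theorem 6]{CW} and for binary models in \cite{PW,PW15}, by sampling leaves from a given CRT. Here the CRT is built from the hierarchy.

We do not claim that (S1) and (S2) are necessary. Some further condition is needed, however, because the three modes of convergence are distinct.

\begin{prop}\label{propex} Among the dislocation measures satisfying the hypotheses of Theorem \ref{thm2}, there is one for which $T_n/\lambda_n$ converges in distribution but not in probability. There is another for which it converges in probability, while its heights are almost surely unbounded.
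\end{prop}

The $(\alpha,\theta)$-trees are not RE in general, but Theorem \ref{thm2}(iii) applies to them.

\begin{cor}\label{corPW} For all $0<\alpha<1$ and $\theta\ge0$, the rescaled $(\alpha,\theta)$-trees $T_n/n^\alpha$ converge almost surely, in the GHP sense, to the CRT of {\rm\cite[Theorem 3]{PW}}.
\end{cor}
This proves the conjecture of Section \ref{intro1}. The case $\theta=1-\alpha$ is Ford's model, where the result is due to S\'enizergues \cite{Sen}.

\subsection{Structure of this paper}

\begin{itemize}
\item Section \ref{sec2} runs the hierarchy in continuous time, using Bertoin's Poissonian construction \cite{Ber} in the form given in \cite{CW,PRW}. It assigns masses to blocks and compares graph distances with their compensators. A related comparison, of graph heights with rescaled lifetimes, is used by Ma \cite{Ma} for critical beta-splitting trees.
\item Section \ref{sec3} builds the limit tree and proves Theorem \ref{thm2}(ii). The theorem of \cite{HM12} identifies the law of the limit.
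\item Section \ref{sec4} proves Theorem \ref{thm2}(iii). The key is a submultiplicative weight on blocks, which controls small subtrees for all $n$ at once.
\item Section \ref{sec5} proves the necessity of (P) and Proposition \ref{propex}.
\item Section \ref{sec6} proves Theorem \ref{thm1} and Corollary \ref{corPW}.
\end{itemize}

\section{Basic results on consistent hierarchies in continuous time}\label{sec2}

We often use dominated convergence in the following extended form. If $0\le g_n\le G_n$, $g_n\to g$ and $G_n\to G$ a.e., and $\int G_n\to\int G<\infty$, then $\int g_n\to\int g$. Under (F), Scheff\'e's lemma gives $\sum_k\big||\Gamma_k|_n-|\Gamma_k|\big|\to0$ for $\kappa$-a.e.\ $\Gamma$. So the ranked frequencies converge, and $f_n\to f$. Since $f_n\le h_n$, (P) implies (D).

\begin{rem}\rm In \cite{PRW} it is the ranked frequencies that are assumed to converge, to some $\fs\in S^\downarrow_1$. This is equivalent to the first part of (F). Indeed, if $\epsilon>0$ is not a term of $\fs$, then for large $n$ no $|\Gamma_k|_n$ lies in a fixed neighbourhood of $\epsilon$. As $|\Gamma_k|_n$ moves by at most $1/n$ in one step, no block crosses the level $\epsilon$ after some time. Hence each $|\Gamma_k|_n$ converges, and ranking the limits gives $\fs$.
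\end{rem}

\subsection{Poissonian construction and spinal decomposition}

For $B=\{b_1<b_2<\cdots\}\subseteq\bN$ and $C\subseteq\bN$, let $B\circ C=\{b_k\colon k\in C,\ k\le\#B\}$. This operation is associative, it satisfies $(B\circ C)\cap[n]=(B\cap[n])\circ C$, and
\begin{equation}\label{comp}
\#((B\circ C)\cap[n])=\#(C\cap[N]),\qquad\mbox{where }N=\#(B\cap[n]).
\end{equation}
Let $\cN_r$, $r\ge1$, be independent Poisson random measures on $(0,\infty)\times\cP$ with intensity $dt\,\kappa(d\Gamma)$. Start from $\Pi(0)=\{\bN\}$. An atom $(t,\Gamma)$ of $\cN_r$ \emph{acts on} the block $B$ of $\Pi(t-)$ with $\min B=r$, if there is one, and replaces it by the non-empty sets $B\circ\Gamma_k$, $k\ge1$. The restriction to $[n]$ is affected only by atoms with $r\le n$ and $[n]\not\subseteq\Gamma_1$, which occur at a finite rate. So this rule defines consistent Markov chains $\Pi|_n$, and hence a $\cP$-valued process $\Pi$. In $\Pi|_n$, a block of size $k$ splits at rate $\lambda_k$.

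The blocks visited by $\Pi|_n$, with $\varnothing$ and the singletons added, form $T_n$. We may work with this version of $(T_n)$, since our limits will be recovered from $(T_n)$ by (\ref{conv}). We write $B_i(t)$ for the block of $\Pi(t)$ containing $i$.

If $B$ is a block of $\Pi(s)$, then its descendants at time $s+t$ are the non-empty sets $B\circ C$, $C\in\Pi^B(t)$. Here $\Pi^B$ is built from the measures $\cN_{b_k}$ shifted by time $s$, supplemented by independent copies if $B$ is finite. Disjoint blocks use different Poisson measures, which gives two properties.
\begin{itemize}
\item \emph{Branching property.} Given the past at a finite stopping time $s$, the processes $\Pi^B$, $B\in\Pi(s)$, are independent copies of $\Pi$.
\item \emph{Spinal decomposition.} The measure $\cN_1$ determines $B_1(\cdot)$ and the \emph{spinal blocks}, which are the non-empty sets $B_1(s-)\circ\Gamma_k$, $k\ge2$, created by its atoms $(s,\Gamma)$. Given $\cN_1$, the processes $\Pi^B$ of the spinal blocks are independent copies of $\Pi$.
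\end{itemize}

\subsection{Masses of blocks}

An atom $(s,\Gamma)$ that acts on $B_i(s-)$ \emph{selects} the block $\Gamma_k$ with $B_i(s)=B_i(s-)\circ\Gamma_k$. Let $X_i(t)$ be the product of the frequencies of the blocks selected up to time $t$. It is the same for all $i$ in a block $B\in\Pi(t)$, and we call it the \emph{mass} $\fm(B)$. By construction, the mass of a descendant $B\circ C$ is $\fm(B)$ times the mass of $C$ in $\Pi^B$. Let
$$\delta_n(t)=\sum_{B\in\Pi(t)}\big||B|_n-\fm(B)\big|.$$

\begin{lemm}\label{mass} Assume {\rm(F)} and {\rm(P)}. Almost surely, for all $s\le t$, the mass of each block of $\Pi(s)$ is the sum of the masses of its descendants in $\Pi(t)$. In particular, $\delta_n(t)\le2$ is non-decreasing in $t$. For each $t$, we have $\delta_n(t)\to0$ in probability, and almost surely under {\rm(S1)}.
\end{lemm}
\begin{pf} For $x\in[0,1]$ let $e_n(B,x)=n^{-1}\max_{k\le n}|\#(B\cap[k])-kx|$. By (\ref{comp}),
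\begin{equation}\label{subadd}
e_n(B\circ C,xy)\le e_n(B,x)+e_n(C,y).
\end{equation}
Let $g_{n,i}(\Gamma)$ be the maximum of $e_n(\Gamma_k,|\Gamma_k|)$ over the blocks $\Gamma_k$ that meet $[i]$. We claim that for $n\ge i$ and $K\in\bN$,
\begin{equation}\label{errsum}
\sup_{t\le K}e_n(B_i(t),X_i(t))\le\sum_{r=1}^i\int_{(0,K]\times\cP}g_{n,i}(\Gamma)\,\cN_r(ds,d\Gamma).
\end{equation}
Indeed, the atoms acting on the block of $i$ up to time $t$ belong to $\cN_1,\ldots,\cN_i$, and they select blocks that meet $[i]$. Take a finite set of these atoms that includes all those with $[n]\not\subseteq\Gamma_1$. The chronological composition of the blocks they select agrees with $B_i(t)$ on $[n]$. Apply (\ref{subadd}) and let the finite set increase, to get (\ref{errsum}). The same bound holds with $t-$ in place of $t$.

We have $g_{n,i}\to0$ $\kappa$-a.e. Since $kh_k$ is non-decreasing in $k$, also $g_{n,i}\le h_n+h+1_{\{[i]\not\subseteq\Gamma_1\}}$. By (P) and dominated convergence, the right-hand side of (\ref{errsum}) tends to 0 in $L^1$. Under (S1) it tends to 0 a.s., by dominated convergence with respect to $\cN_r((0,K]\times\,\cdot\,)$.

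In either case there is a deterministic subsequence along which, a.s., $|B_i(t)|_n\to X_i(t)$ and $|B_i(t-)|_n\to X_i(t-)$ for all $i$ and $t$. So blocks of positive mass are infinite. By Fatou's lemma, the mass of a block is at least the total mass of its descendants at any later time.

To see that no mass is lost, let $\phi(t)=\bE\sum_{B\in\Pi(t)}\fm(B)\le1$ and $a=\int h\,d\kappa$. Then $\bE X_1(t)=e^{-at}$. By (F), the spinal blocks created by an atom $(s,\Gamma)$ have total mass $X_1(s-)h(\Gamma)$. The spinal decomposition and the compensation formula give
$$\phi(t)=e^{-at}+\int_0^tae^{-as}\phi(t-s)\,ds.$$
Thus $0\le1-\phi(t)\le a\int_0^t(1-\phi(s))ds$, and $\phi=1$ by Gronwall's lemma. The total mass is therefore 1 at all integer times a.s., which forces equality in all the inequalities obtained from Fatou's lemma. Monotonicity of $\delta_n$ follows from the triangle inequality. Finally, $\delta_n(t)=2\sum_B(\fm(B)-|B|_n)^+$, which tends to 0 in the stated sense by (\ref{errsum}) and dominated convergence.
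\end{pf}

\begin{lemm}\label{decay} Assume {\rm(F)} and {\rm(P)}, and let
$$S_n(t)=\sum_{B\in\Pi(t)}|B|_n^2\,1_{\{\#(B\cap[n])\ge n_0\}},\qquad S(t)=\sum_{B\in\Pi(t)}\fm(B)^2.$$
There is $c>0$ such that $\bE S_n(t)\le e^{-ct}$ and $\bE S(t)\le e^{-ct}$ for all $n$ and $t$.
\end{lemm}
\begin{pf} Let $c=\inf_{k\ge n_0}\int f_k\,d\kappa$. This is positive, because $\int f_k\,d\kappa\ge\lambda_k/k>0$ and $\liminf_k\int f_k\,d\kappa\ge\int f\,d\kappa>0$. When $\Gamma$ splits a block of size $k\ge n_0$ into sizes $k_1,k_2,\ldots$, the quantity $n^2S_n$ decreases by at least $k^2-\sum_lk_l^2\ge k^2f_k(\Gamma)$. Hence $\frac{d}{dt}\bE S_n(t)\le-c\,\bE S_n(t)$. The bound for $S$ follows from Lemma \ref{mass} and Fatou's lemma.
\end{pf}

\subsection{Numbers of splits and their compensators}

For $i\le n$, let $J_i^n(t)$ be the number of jumps of $B_i(\cdot)\cap[n]$ in $(0,t]$. This counting process has compensator
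$$A_i^n(t)=\int_0^t\lambda_{\#(B_i(s)\cap[n])}\,ds.$$
We use the following standard exponential inequality.

\begin{lemm}\label{conc} For $0<\epsilon\le1$ and $y\ge0$,
$$\bP\Big(\sup_{t\ge0}\big(|J_i^n(t)-A_i^n(t)|-\epsilon A_i^n(t)\big)>y/\epsilon\Big)\le2e^{-y}.$$
\end{lemm}
\begin{pf} For $u=\pm\epsilon$, the process $\exp(uJ_i^n-(e^u-1)A_i^n)$ is a non-negative local martingale starting from 1. Its exponent is at least $u(J_i^n-A_i^n)-\epsilon^2A_i^n$. Apply the maximal inequality for each sign.
\end{pf}

\section{Embedding and convergence in probability, proof of Theorem \ref{thm2}(ii)}\label{sec3}

\subsection{The limit in distribution}

We use the following result of Haas and Miermont \cite[Theorem 5]{HM12}. Consider Markov branching trees with $n$ leaves, and let $\bar q_n$ be the law of the ranked relative sizes at the first split. Let $(a_n)$ be regularly varying with index $\alpha>0$, and let $\nu$ be a non-zero measure on $S_1^\downarrow\setminus\{(1,0,\ldots)\}$ that integrates $1-s_1$. If $a_n(1-s_1)\bar q_n(d\fs)\to(1-s_1)\nu(d\fs)$ weakly, for the supremum metric on sequences, then the trees divided by $a_n$ converge in distribution to $\cT_{(\alpha,\nu)}$ in the GHP sense. The first assertion below is the consequence drawn in \cite{PRW}.

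\begin{lemm}\label{dist} Under the hypotheses of Theorem \ref{thm2}, $T_n/\lambda_n\to\cT_{(\alpha,\nu)}$ in distribution. The rescaled heights $H_n=\hgt(T_n)/\lambda_n$, $n\ge n_0$, are tight, and $\liminf_n\bP(H_n>x)>0$ for every $x$.
\end{lemm}
\begin{pf} By (D) and Scheff\'e's lemma, $f_n\to f$ in $L^1(\kappa)$. So, for bounded continuous $G$,
$$\lambda_n\int(1-s_1)G(\fs)\,\bar q_n(d\fs)=\int f_n(\Gamma)\,G\big((|\Gamma_k|_n,k\ge1)^\downarrow\big)\,\kappa(d\Gamma)\to\int(1-s_1)G(\fs)\,\nu(d\fs).$$
This gives the convergence, the single root edge being negligible. The height of a leaf sampled from the mass measure of $\cT_{(\alpha,\nu)}$ is distributed as $\int_0^\infty e^{-\alpha\xi_t}dt$, for a subordinator $\xi$ without drift or killing \cite{Ber,HM04}. Since $\bP(\xi_t\le1)>0$ for every $t$, the height of $\cT_{(\alpha,\nu)}$ has unbounded support.
\end{pf}

\subsection{Construction of the limit tree}

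For the rest of this section and in Section \ref{sec4}, assume the hypotheses of Theorem \ref{thm2} and (P). Then $\lambda_n\le n\int h_n\,d\kappa=O(n)$, so $\alpha\le1$. The uniform convergence theorem and Potter's bounds \cite[Theorems 1.5.2 and 1.5.6]{BGT} give a constant $C$ such that
\begin{equation}\label{potter}
\eta_n:=\max_{0\le k\le n}\left|\frac{\lambda_k}{\lambda_n}-\Big(\frac kn\Big)^\alpha\right|\to0\qquad\mbox{and}\qquad\frac{\lambda_k}{\lambda_n}\le C\Big(\frac kn\Big)^{\alpha/2},\quad n_0\le k\le n.
\end{equation}
The contributions to distances after time $K$ will be bounded by
$$R_n(K)=\int_K^\infty\max_{B\in\Pi(t)}\frac{\lambda_{\#(B\cap[n])}}{\lambda_n}\,dt\qquad\mbox{and}\qquad R(K)=\int_K^\infty\max_{B\in\Pi(t)}\fm(B)^\alpha\,dt.$$
The integrands are at most $CS_n(t)^{\alpha/4}$ and $S(t)^{\alpha/4}$. As $S_n,S\le1$, Lemma \ref{decay} and Minkowski's inequality give, for $p\ge4/\alpha$,
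\begin{equation}\label{tail}
\sup_{n\ge n_0}\|R_n(K)\|_p+\|R(K)\|_p\le(C+1)\frac pc\,e^{-cK/p}.
\end{equation}
In particular $R(0)<\infty$ and $R(K)\downarrow0$ a.s.

Let $L_i(t)=\int_0^tX_i(s)^\alpha ds$ and $\tau_{ij}=\inf\{t\colon j\notin B_i(t)\}\le\infty$. Then $L_i=L_j$ on $[0,\tau_{ij}]$, and $\tau_{ik}\ge\min(\tau_{ij},\tau_{jk})$. We may therefore take one segment $[0,L_i(\infty)]$ for each $i\ge1$, and glue segments $i$ and $j$ along $[0,L_i(\tau_{ij})]$. Let $(\cT,\rd)$ be the completion of the resulting $\bR$-tree, let $\rho$ be the common origin, and let $\Sigma_i$ be the far end of segment $i$. Thus
\begin{equation}\label{limdist}
\rd(\rho,\Sigma_i)=L_i(\infty),\qquad\rd(\Sigma_i,\Sigma_j)=L_i(\infty)+L_j(\infty)-2L_i(\tau_{ij}).
\end{equation}
Let $\cR_n$ be the subtree spanned by $\rho,\Sigma_1,\ldots,\Sigma_n$, and let $\mu_n=n^{-1}\sum_{i=1}^n\delta_{\Sigma_i}$. We write $\rd_{\rm H}$ and $\rd_{\rm P}$ for the Hausdorff and Prokhorov distances on $\cT$.

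\begin{lemm}\label{tree} Almost surely, $\cT$ is compact, $\rd_{\rm H}(\cR_n,\cT)\to0$, and there is a probability measure $\mu$ on $\cT$ with $\rd_{\rm P}(\mu_n,\mu)\le4R(K)+\delta_n(K)$ for all $n,K\in\bN$.
\end{lemm}
\begin{pf} Let $r_n(K)$ be the total mass of the blocks of $\Pi(K)$ that do not meet $[n]$, so that $r_n(K)\to0$ as $n\to\infty$. If $\max_{j\le n}\tau_{ij}<t\le K$, then $B_i(t)$ does not meet $[n]$, and $X_i(t)\le r_n(K)$ by Lemma \ref{mass}. Hence
$$\rd_{\rm H}(\cR_n,\cT)\le Kr_n(K)^\alpha+R(K).$$
Letting $n\to\infty$ and then $K\to\infty$ proves the convergence, and shows that $\cT$ is totally bounded.

Let $\mu^K=\sum_{B\in\Pi(K)}\fm(B)\delta_{\Sigma_{\min B}}$. If $i$ and $j$ lie in the same block of $\Pi(K)$, then $\rd(\Sigma_i,\Sigma_j)\le2R(K)$. By additivity of masses, $\rd_{\rm P}(\mu^K,\mu^{K'})\le2R(K)$ for $K'\ge K$. So $\mu^K$ has a limit $\mu$, with $\rd_{\rm P}(\mu^K,\mu)\le2R(K)$. Moving each $\Sigma_i$ to $\Sigma_{\min B_i(K)}$ shows that $\rd_{\rm P}(\mu_n,\mu^K)\le2R(K)+\delta_n(K)$.
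\end{pf}

\subsection{Uniform comparison of distances}

\begin{pf}[Proof of Theorem \ref{thm2}(ii)] The height of leaf $i$ in $T_n$ is $J_i^n(\infty)+1$ or $J_i^n(\infty)+2$, according as its final block in $\Pi|_n$ is a singleton or not. If $\tau_{ij}<\infty$, the branch point of $i$ and $j$ has height $J_i^n(\tau_{ij})$. If $\tau_{ij}=\infty$, then $\rd_n(i,j)\le2$. Comparing with (\ref{limdist}), we get
\begin{equation}\label{Dn}
D_n\le4\big(\lambda_n^{-1}+\Delta_n'+\Delta_n''\big),
\end{equation}
where
$$\Delta_n'=\max_{i\le n}\sup_{t\ge0}\frac{|J_i^n(t)-A_i^n(t)|}{\lambda_n},\qquad\Delta_n''=\max_{i\le n}\sup_{t\ge0}\left|\frac{A_i^n(t)}{\lambda_n}-L_i(t)\right|.$$
For $n$ so large that $\lambda_n\ge1$, apply Lemma \ref{conc} with $\epsilon=\lambda_n^{-1/2}$ to each $i\le n$. Since $A_i^n(\infty)\le\lambda_nR_n(0)$, there is a random variable $Y_n\ge0$ with
\begin{equation}\label{D1}
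\Delta_n'\le\lambda_n^{-1/2}\big(R_n(0)+Y_n\big)\qquad\mbox{and}\qquad\bP(Y_n>y)\le2ne^{-y}.
\end{equation}
Thus $Y_n=O(\log n)$ in every $L^p$, and a.s.\ by the Borel-Cantelli lemma. So $\lambda_n^{-1/2}Y_n\to0$ in both senses. Next, split the integrals defining $A_i^n$ and $L_i$ at time $K$. Using $|x^\alpha-y^\alpha|\le|x-y|^\alpha$ and the monotonicity of $\delta_n$, we get
\begin{equation}\label{D2}
\Delta_n''\le K\big(\eta_n+\delta_n(K)^\alpha\big)+R_n(K)+R(K).
\end{equation}
Let $n\to\infty$ and then $K\to\infty$. By Lemma \ref{mass}, (\ref{potter}) and (\ref{tail}), $D_n\to0$ in every $L^p$.

For $i\le n$ and $u\in[0,1]$, match the point at fraction $u$ of the path from the root to leaf $i$ in $T_n/\lambda_n$ with the point at fraction $u$ of the path from $\rho$ to $\Sigma_i$. In either tree, points at heights $x$ and $y$ on paths $i$ and $j$ are at distance $x+y-2\min(x,y,z_{ij})$, where $z_{ij}$ is the length of the common part of the two paths. Between the two trees, $x$ and $y$ differ by at most $D_n$, and $z_{ij}$ by at most $3D_n/2$. So this correspondence has distortion at most $5D_n$. It matches the roots, and it matches leaf $i$ with $\Sigma_i$. With Lemma \ref{tree}, this gives
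\begin{equation}\label{GHP}
\rd_{\rm GHP}(T_n/\lambda_n,\cT)\le3D_n+\rd_{\rm H}(\cR_n,\cT)+4R(K)+\delta_n(K).
\end{equation}
Since $\rd_{\rm H}(\cR_n,\cT)\le R(0)\in L^p$, we obtain (\ref{conv}). Lemma \ref{dist} identifies the law of $(\cT,\rd,\rho,\mu)$.

Finally, suppose that $\lambda_2>0$ and that $\kappa$-a.e.\ all non-empty blocks have positive frequency. All factors of $X_i(t)$ are then positive. All but finitely many are of the form $1-h(\Gamma)$, with summable values $h(\Gamma)$, so $X_i(t)>0$. As $n_0=2$, every non-empty $B\in T_k$ is a block of $\Pi|_k$ during a time interval of positive length. It therefore gives an edge of positive length in $\cR_k$, and $\cR_k$ has shape $T_k$.
\end{pf}

\section{Almost sure convergence, proof of Theorem \ref{thm2}(iii)}\label{sec4}

Under (S1), the only term in (\ref{Dn})--(\ref{GHP}) not yet controlled almost surely is $R_n(K)$. The bound (\ref{tail}) does not decay in $n$, so we need to take the supremum over $n$ before taking expectations. For $B\subseteq\bN$, let
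$$v(B)=\sup_{n\ge1}|B|_n,\qquad w(B)=\sup\{|B|_n\colon n\ge1,\ \#(B\cap[n])\ge n_0\},$$
with $\sup\varnothing=0$. Both are increasing in $B$, and $w\le v\le1$. By (\ref{comp}), $|B\circ C|_n=|B|_n|C|_N$ when $N\ge1$. Moreover, if $B\circ C$ has at least $n_0$ elements in $[n]$, then $N\ge n_0$ and $\#(C\cap[N])\ge n_0$. Hence
\begin{equation}\label{submult}
v(B\circ C)\le v(B)v(C),\qquad w(B\circ C)\le w(B)w(C).
\end{equation}

\begin{prop}\label{weight} Under {\rm(S1)} and {\rm(S2)}, there are $q\ge1$, $t_0>0$ and $z<1$ such that
$$\bE\sum_{B\in\Pi(lt_0)}w(B)^q\le z^l\qquad\mbox{for all integers $l\ge0$.}$$
\end{prop}
\begin{pf} Let $p$ be as in (S2), and $b=\int\sum_{k\ge2}v(\Gamma_k)^p\kappa(d\Gamma)<\infty$. We first show that
\begin{equation}\label{finite}
\bE\sum_{B\in\Pi(t)}v(B)^p\le e^{bt}.
\end{equation}
Let $V_r(t)$ be the same expectation with the sum restricted to $\min B\le r$, so that $V_1=1$. A block of $\Pi(t)$ other than $B_1(t)$ has the form $B\circ C$, where $B=B_1(s-)\circ\Gamma_k$ is a spinal block and $C\in\Pi^B(t-s)$. Here $v(B\circ C)\le v(\Gamma_k)v(C)$ by (\ref{submult}). Also $\min(B\circ C)\ge1+\min C$, because $1\notin B$. The spinal decomposition gives
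$$V_{r+1}(t)\le1+b\int_0^tV_r(t-s)\,ds.$$
By induction $V_r(t)\le e^{bt}$ for all $r$, which proves (\ref{finite}).

Now suppose that $B\in\Pi(t)$ has $w(B)=1$. Then either $[n_0]\subseteq B$ or $\limsup_n|B|_n=1$. The set $[n_0]$ is unsplit at time $t$ with probability $e^{-\lambda_{n_0}t}$. In the second case, $\fm(B)=1$ by the almost sure part of Lemma \ref{mass}. By (\ref{finite}), dominated convergence and Lemma \ref{decay},
$$\lim_{q\to\infty}\bE\sum_{B\in\Pi(t)}w(B)^q=\bE\,\#\{B\in\Pi(t)\colon w(B)=1\}\le e^{-\lambda_{n_0}t}+e^{-ct}.$$
Choose $t_0$ so that the right-hand side is less than 1, and then $q$ so that $z:=\bE\sum_{B\in\Pi(t_0)}w(B)^q<1$. The branching property at times $t_0,2t_0,\ldots$ and (\ref{submult}) give the result.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm2}(iii)] The process $W(t)=\sup_{B\in\Pi(t)}w(B)$ is non-increasing. By Proposition \ref{weight} and Jensen's inequality,
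$$\bE\int_0^\infty W(t)^{\alpha/2}dt\le t_0\sum_{l\ge0}z^{l\alpha/(2q)}<\infty.$$
Since $\lambda_k=0$ for $k<n_0$, (\ref{potter}) gives
$$\sup_{n\ge n_0}R_n(K)\le C\int_K^\infty W(t)^{\alpha/2}dt.$$
Almost surely, this is finite for $K=0$ and tends to 0 as $K\to\infty$. Also $\delta_n(K)\to0$ a.s.\ for all $K\in\bN$, by Lemma \ref{mass}. Let $n\to\infty$ and then $K\to\infty$ in (\ref{Dn})--(\ref{GHP}).
\end{pf}

\section{Failure of convergence, proofs of Theorem \ref{thm2}(i) and Proposition \ref{propex}}\label{sec5}

When (P) fails, a large part of $T_n$ can separate from all the labels of a much earlier tree $T_m$, and then evolve independently of $T_m$.

\begin{pf}[Proof of Theorem \ref{thm2}(i)] Sufficiency of (P) is contained in (ii). For necessity, let
$$G_{m,n}=\{\Gamma\colon[m]\subseteq\Gamma_1\mbox{ and }|\Gamma_l|_n\ge0.9\mbox{ for some }l\ge2\},\qquad\gamma_m=\limsup_{n\to\infty}\kappa(G_{m,n}).$$
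The sequence $(\gamma_m)$ is non-increasing. Let $g_n=10f_n+1_{\{[m]\not\subseteq\Gamma_1\}}$. Outside $G_{m,n}$ we have $h_n\le g_n$: if $[m]\subseteq\Gamma_1$, then either $f_n>0.1$, or $\Gamma_1$ is the largest block in $[n]$ and $h_n=f_n$. By (D) and dominated convergence, with $g=\lim g_n\in L^1(\kappa)$,
$$\limsup_{n\to\infty}\int h_n\,d\kappa\le\int\min(h,g)\,d\kappa+\gamma_m.$$
Together with Fatou's lemma, this shows that $\gamma_m\to0$ implies (P).

Suppose that (P) fails. Then there is $\gamma>0$ such that, for every $m$, infinitely many $n$ have $q:=\kappa(G_{m,n})\ge\gamma$. Fix such $m$ and $n$, and note that $q\le\lambda_n<\infty$. Let $N(t)$ be the largest block size of $\Pi|_n(t)$, and call a block \emph{large} if it has at least $0.9n$ elements in $[n]$. Let $\sigma$ be the first time at which either an atom in $G_{m,n}$ acts on the large block, or no large block remains. Let $E$ be the event that $\sigma<\infty$ and the first alternative occurs. With $C_1=\sup_k\int f_k\,d\kappa<\infty$, the compensation formula gives
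$$\bP(E)=q\,\bE\sigma,\qquad\bE[n-N(\sigma)]\le C_1n\,\bE\sigma.$$
The first identity shows that $\sigma<\infty$ a.s. Outside $E$ we have $n-N(\sigma)>0.1n$, so $1-\bP(E)\le10C_1\bE\sigma$. Hence
$$\bP(E)\ge\frac{q}{q+10C_1}\ge\frac{\gamma}{\gamma+10C_1}=:2\beta.$$
On $E$, the atom at time $\sigma$ creates a block that has at least $0.8n$ elements in $[n]$ and none in $[m]$. Given the past at $\sigma$, the subtree of $T_n$ above this block is a copy of $T_k$ for some $k\in[0.8n,n]$, independent of $T_m$, by the branching property.

By Lemma \ref{dist}, choose $x$ with $\bP(H_m>x)\le\beta$ for all $m\ge n_0$. For large $n$ we have $\lambda_n\le2^\alpha\lambda_k$ for all $k\ge0.8n$, and so
$$\bP(H_m\le x,\ H_n>x+1)\ge\beta\min_{0.8n\le k\le n}\bP\big(H_k>2^\alpha(x+1)\big).$$
By Lemma \ref{dist}, the right-hand side has a positive lower limit as $n\to\infty$, which does not depend on $m$. So $(H_n)$ is not Cauchy in probability, and neither is $(T_n/\lambda_n)$.
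\end{pf}

\begin{pf}[Proof of Proposition \ref{propex}] Let $\kappa_0$ be an exchangeable measure of the form (\ref{RE}) whose splitting rates are regularly varying with index $\alpha\in(0,1)$. Section \ref{sec61} shows, independently of this proof, that all its positive multiples satisfy (F), (P) and (S1). Let $\kappa=\kappa_0+\sum_{k\ge1}k^{-1}\delta_{\Gamma^{(k)}}$, where $\Gamma^{(k)}$ has two blocks and either
$$\mbox{(I)}\quad\Gamma^{(k)}_1=[10^k]\cup100^k\bN,\qquad\mbox{or}\qquad\mbox{(II)}\quad\Gamma^{(k)}_2=\big([2\cdot10^k]\setminus[10^k]\big)\cup100^k\bN.$$
In both cases $\Gamma^{(k)}$ splits $[n]$ only if $10^k<n$. So the new terms add $O(\log\log n)$ to $\lambda_n$, which remains regularly varying. Also $f(\Gamma^{(k)})=100^{-k}$ and
\begin{equation}\label{exbound}
f_n(\Gamma^{(k)})\le\frac{10^k}{n}1_{\{10^k<n\}}+100^{-k}.
\end{equation}
Since $\sum_{k\colon10^k<n}10^k/(kn)\to0$, (F) and (D) hold, the lower bound in (D) being Fatou's lemma. In case (I), $\int h\,d\kappa=\infty$. So there is convergence in distribution, but not in probability.

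In case (II), $h(\Gamma^{(k)})=100^{-k}$ and $h_n$ also satisfies (\ref{exbound}). So (P) holds, and there is convergence in probability. Consider the atoms of $\cN_1$. By the Borel-Cantelli lemmas and (S1) for multiples of $\kappa_0$, a.s.\ there is a rational $t>0$ such that, during $(0,t]$,
\begin{itemize}
\item infinitely many of the $\Gamma^{(k)}$ occur, and none occurs twice;
\item the sum of $h_n$ over the atoms coming from $\kappa_0$ is at most $1/4$ for all large $n$.
\end{itemize}
An atom $\Gamma$ removes at most $nh_n(\Gamma)$ labels from $B_1(\cdot)\cap[n]$. For $n=5\cdot10^k$ and large $k$, we get $1-|B_1(t)|_n\le1/4+2/9+1/99<1/2$. So if $\Gamma^{(k)}$ occurs in $(0,t]$, it creates a spinal block with at least $10^k$ elements in $[n]$. Given $\cN_1$, the first $10^k$ labels of these blocks span independent copies of $T_{10^k}$. By Lemma \ref{dist}, for any $x$, their heights exceed $x\lambda_{5\cdot10^k}$ with probabilities bounded away from 0 for large $k$. The second Borel-Cantelli lemma gives $\limsup_nH_n=\infty$ a.s.
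\end{pf}

\section{RE hierarchies, proofs of Theorem \ref{thm1} and Corollary \ref{corPW}}\label{sec6}

\subsection{Mixtures of paintboxes}\label{sec61}

Let $j\ge1$, and let $\fp=(p_l,l\ge1)$ be a probability vector, not necessarily ranked. Take independent colours $\chi_r$, $r\ge1$, of law $\fp$. Give colour 1 to $1,\ldots,j$, colour 2 to $j+1$, and colour $\chi_r$ to each $r\ge j+2$. Let $Q_{j,\fp}$ be the law of the resulting partition, which lies in $\cP^j$.

\begin{prop}\label{mix} Let $\kappa=\int Q_{j,\fp}\,M(dj,d\fp)$ be a dislocation measure with $\lambda_n=o(n)$, $\int(1-p_1)\,dM<\infty$ and $M(\max_lp_l<1)>0$. Then {\rm(F)}, {\rm(P)}, {\rm(S1)} and {\rm(S2)} hold.
\end{prop}
\begin{pf} The strong law of large numbers gives (F), with $f\le h=1-p_1$. We have $\lambda_n=M(j<n)$ and
\begin{equation}\label{hn}
nh_n\le1_{\{j<n\}}+\sum_{r=1}^n1_{\{\chi_r\ne1\}}.
\end{equation}
So $\int h_n\,d\kappa\le\lambda_n/n+\int h\,d\kappa$, and Fatou's lemma gives (P).

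For (S1), construct $\cN$ from a Poisson measure with intensity $M$ by attaching colours to each atom, and sum (\ref{hn}) over the atoms. The first term gives a Poisson variable of mean $\lambda_n$. It exceeds $\epsilon n$ with probability at most $\exp((e-1)\lambda_n-\epsilon n)$, so it is $o(n)$ a.s. The second term gives $Z_1+\cdots+Z_n$, where $Z_r$ counts the atoms with $\chi_r\ne1$. Given all the pairs $(j,\fp)$, the $Z_r$ are i.i.d.\ with finite mean $\int h\,d\cN$. The strong law gives $\limsup_n\int h_n\,d\cN\le\int h\,d\cN$, and Fatou's lemma gives the matching lower bound.

For (S2), let $C_l=\{r\colon\chi_r=l\}$. Then $(|C_l|_n,n\ge1)$ is a reversed martingale, so Doob's inequality gives $\bE\,v(C_l)^2\le4p_l$. The block of colour $l\ge2$ has weight $v$ at most $v(C_l)+1_{\{l=2\}}/(j+1)$. Hence
$$\int\sum_{k\ge2}v(\Gamma_k)^2\,\kappa(d\Gamma)\le8\int(1-p_1)\,dM+2\sum_{j\ge1}\frac{\lambda_{j+1}-\lambda_j}{(j+1)^2},$$
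and the last sum is finite by summation by parts, as $\lambda_n=o(n)$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm1}(i)] Conditioning on the colours of 1 and $j+1$ gives
$$\kappa_\fs(\,\cdot\cap\cP^j)=\sum_{i\ne i'}s_i^js_{i'}\,Q_{j,\fp(\fs,i,i')},$$
where $\fp(\fs,i,i')$ lists $s_i$, then $s_{i'}$, then the other terms of $\fs$. So $\kappa$ is a mixture as in Proposition \ref{mix}, and it remains to bound
$$\int h\,d\kappa=\sum_{j\ge1}\int\sum_{i\ge1}s_i^j(1-s_i)^2\,\nu_j(d\fs).$$
The term $j=1$ is at most $\lambda_2$. For $j\ge2$, the integrand is at most $5(1-s_1)\sum_is_i^j(1-s_i)$. This is clear if $s_1<1/2$. If $s_1\ge1/2$, it follows from $\sum_{i\ge2}s_i^j\le s_1^{j-2}(1-s_1)^2\le4s_1^j(1-s_1)^2$. Thus $\int h\,d\kappa\le\lambda_2+5\int(1-s_1)\nu(d\fs)<\infty$, and parts (ii) and (iii) of Theorem \ref{thm2} apply.
\end{pf}

\begin{rem}\label{remCW}\rm Assume condition (c). For $n>m$, we have $\lambda_n=\lambda_m+\int\sum_i(s_i^m-s_i^n)\,\nu_m(d\fs)$, and $\nu$ is the sum of $(\sum_is_i^m)\nu_m$ and a finite measure. Since
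$$s_1^{n-m}\big(1-2^m(1-s_1)\big)\le\frac{\sum_is_i^n}{\sum_is_i^m}\le s_1^{n-m},$$
we get $\lambda_n=\int(1-s_1^{n-m})\,\nu(d\fs)+O(1)$. This is $o(n)$ by dominated convergence. Under (a), it is asymptotic to $\Gamma(1-\alpha)n^\alpha\ell(n)$ by Karamata's Abelian theorem \cite[Section 1.7]{BGT}.
\end{rem}

\begin{pf}[Proof of Corollary \ref{corPW}] By the recursive growth rule, the $(\alpha,\theta)$-trees are consistent labelled Markov branching trees \cite[Proposition 11]{PW}. So we only need to identify their first splits. Put $\lambda_1=0$ and
$$\lambda_n=\frac{\Gamma(n-1+\theta)}{\Gamma(n-1+\theta-\alpha)}\sim n^\alpha,\qquad n\ge2.$$
Given $T_n$, leaf $n+1$ avoids the root edge with probability $\lambda_n/\lambda_{n+1}$. Hence the first branch point of $T_n$ was created by leaf $j+1$ with probability $(\lambda_{j+1}-\lambda_j)/\lambda_n$, for $j<n$. Given this, later labels join the two blocks according to a P\'olya urn with initial weights $j-1+\theta$ and $1-\alpha$.

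So $\kappa$ is a mixture as in Proposition \ref{mix}. The index $j$ has weight $\lambda_{j+1}-\lambda_j$, and given $j$ we have $\fp=(1-p_2,p_2,0,\ldots)$ with $p_2\sim{\rm Beta}(1-\alpha,j-1+\theta)$. When $j=1$ and $\theta=0$, this means $p_2=1$. Since $\alpha<1$,
$$\int(1-p_1)\,dM=\sum_{j\ge1}(\lambda_{j+1}-\lambda_j)\frac{1-\alpha}{j+\theta-\alpha}<\infty,$$
and Theorem \ref{thm2}(iii) applies. As $D_n\to0$, our trees $\cR_k$ are the limits of reduced trees found in \cite[Proposition 2]{PW}. Their limit $\cT$ is therefore the tree of \cite[Theorem 3]{PW}.
\end{pf}

\subsection{Necessity of regular variation}

We recover the asymptotics of $\psi_n(x)=\lambda_{\lfloor nx\rfloor}/a_n$, $0<x<1$, from the length that the limit tree carries at each level of mass.

\begin{pf}[Proof of Theorem \ref{thm1}(ii)] The verification of (F) and (P) above did not use regular variation, so the lemmas of Section \ref{sec2} apply. Here $0<h<1$ $\kappa$-a.e., so $-\log X_1$ is a subordinator without drift or killing. Let $\cT$ denote the limit in distribution of $T_n/a_n$.

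\smallskip\noindent\textbf{Step 1. A continuous functional.} For a compact rooted $\bR$-tree $T$ with probability measure $\mu$, let $T_x$ be the subtree above $x$. Define a finite measure $\Lambda_T$ on $[0,1]$ by
$$\Lambda_T(\varphi)=\int_T\mu(T_x)\,\varphi(\mu(T_x))\,{\rm length}(dx).$$
By Fubini's theorem, its $k$th moment $M_k$ is the mean height of the most recent common ancestor of $k+1$ independent $\mu$-samples $x_0,\ldots,x_k$. This height equals $\min_{i,j}\frac12(\rd(\rho,x_i)+\rd(\rho,x_j)-\rd(x_i,x_j))$. So all moments are GHP-continuous, and $T\mapsto\Lambda_T$ is weakly continuous. If $\Lambda_T((0,1))=0$, then the mean of $\rd(x_0,x_1)$ is $2(M_0-M_1)=0$, and $\mu$ is a point mass. Therefore
\begin{equation}\label{nondeg}
\bP\big(\Lambda_\cT((0,1))>0\big)>0.
\end{equation}
For $T_n/a_n$ the measure is $\Lambda_n=a_n^{-1}\sum_{B\in T_n}|B|_n\delta_{|B|_n}$.

\smallskip\noindent\textbf{Step 2. Local boundedness of $\psi_n$.} The variables $\hgt(T_n)/a_n$ are tight. By Lemma \ref{conc} with $\epsilon=1/2$ and $y=a_n$, so are the variables $A_1^n(\infty)/a_n$. By Lemma \ref{mass}, for $t>0$ and $0<x<1$,
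\begin{equation}\label{lower}
\liminf_{n\to\infty}\bP\big(A_1^n(\infty)/a_n\ge t\psi_n(x)\big)\ge\bP(X_1(t)>x).
\end{equation}
The right-hand side is positive for small $t$. Hence $\sup_n\psi_n(x)<\infty$ for every $x<1$.

\smallskip\noindent\textbf{Step 3. Convergence of expectations.} Define measures on $(0,1)$ by
$$U_n(\varphi)=\bE\int_0^\infty\sum_{B\in\Pi(t)}|B|_n\varphi(|B|_n)\,dt,\qquad U(\varphi)=\bE\int_0^\infty\sum_{B\in\Pi(t)}\fm(B)\varphi(\fm(B))\,dt.$$
Let $\varphi\ge0$ be continuous with support in $[\epsilon,1-\epsilon]$, and let $n\ge n_0/\epsilon$. The first sum is at most $\|\varphi\|_\infty$. It vanishes after the time $\sigma_n=\inf\{t\colon S_n(t)<\epsilon^2\}$, and $\bP(\sigma_n>t)\le\epsilon^{-2}e^{-ct}$ by Lemma \ref{decay}. So Lemma \ref{mass} and dominated convergence give $U_n(\varphi)\to U(\varphi)<\infty$.

Count each vertex of $T_n$ at the time it splits. Then $\Lambda_n(\varphi)$ is the terminal value of an increasing jump process, with jumps at most $\|\varphi\|_\infty/a_n$. Its compensator has terminal value
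$$Z_n=\int_0^\infty\sum_{B\in\Pi(t)}|B|_n\,\varphi(|B|_n)\,\psi_n(|B|_n)\,dt\le\|\varphi\|_\infty\psi_n(1-\epsilon)\,\sigma_n,$$
and $\bE(\Lambda_n(\varphi)-Z_n)^2\le\|\varphi\|_\infty\bE Z_n/a_n$. By Step 2, $\Lambda_n(\varphi)$ is bounded in $L^2$. With Step 1, we get
\begin{equation}\label{means}
U_n(\varphi\psi_n)=\bE\Lambda_n(\varphi)\longrightarrow\bE\Lambda_\cT(\varphi).
\end{equation}

\smallskip\noindent\textbf{Step 4. Convergence of $\psi_n$.} If $\kappa$ were finite, then $\psi_n\to0$ uniformly, and (\ref{means}) would contradict (\ref{nondeg}). So $\kappa$ is infinite. Then $-\log X_1$ has infinite L\'evy measure and no drift, so its potential measure charges every open interval of $(0,\infty)$. Hence $U$ has full support in $(0,1)$.

Moreover, $\min B_i(\cdot)$ is piecewise constant, and in every time interval each $\cN_r$ has atoms with $[i]\subseteq\Gamma_1$ and $h>0$. So each $X_i$ is strictly decreasing while it is positive, and $U$ has no atoms.

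By Step 2 and Helly's theorem, every subsequence of $(\psi_n)$ has a further subsequence that converges to a finite, non-decreasing, right-continuous $\psi$ at its continuity points. By monotonicity, $\psi_n(x_n)\to\psi(x)$ along this subsequence whenever $x_n$ tends to a continuity point $x$. As $U$ has no atoms, Step 3 gives $U(\varphi\psi)=\bE\Lambda_\cT(\varphi)$ for all $\varphi$ as above. This determines $\psi$ $U$-a.e., hence on a dense set, hence everywhere. So the whole sequence $\psi_n$ converges to $\psi$ at continuity points. By (\ref{nondeg}), $\psi>0$ on some interval $(x_*,1)$.

\smallskip\noindent\textbf{Step 5. Conclusion.} Write $\lambda(u)=\lambda_{\lfloor u\rfloor}$. By monotonicity, $\lambda(ux)/a_{\lfloor u\rfloor}\to\psi(x)$ as $u\to\infty$ through the reals, at every continuity point $x$. Fix such a point $x>x_*$. Then $\lambda(uy)/\lambda(u)\to\psi(xy)/\psi(x)\in(0,\infty)$ for all but countably many $y\in(x_*/x,1/x)$. A positive measurable function for which such ratios converge in $(0,\infty)$, for a set of $y$ of positive measure, is regularly varying \cite[Theorem 1.4.1]{BGT}. The index $\alpha$ lies in $[0,1]$, since $\lambda_n$ is non-decreasing and $o(n)$. It follows that $\lambda_n/a_n\to\psi(x)x^{-\alpha}\in(0,\infty)$.

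If $\alpha=0$, then $\psi_n(x)$ has the same positive limit for all $x\in(0,1)$. In (\ref{lower}) we could then take $t$ arbitrarily large, and $x$ so small that $\bP(X_1(t)>x)>1/2$. This would contradict tightness. Hence $\alpha>0$.
\end{pf}

\end{document}
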